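\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\title[Uniqueness threshold for the semigeostrophic equation]{The uniqueness threshold for the forced semigeostrophic equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J96, 35Q86, 35A02.}
\keywords{Semigeostrophic equation, non-uniqueness, Yudovich class, linearized Monge-Amp\`ere equation}

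\begin{document}

\begin{abstract}
We prove that Yudovich's uniqueness theorem for the forced Euler equations does not extend to the two-dimensional dual semigeostrophic equation. There are arbitrarily small sources in $L^1_tC_x$ for which two different solutions start from rest. Their densities are uniformly close to one and have modulus of continuity $A/\log(1/r)$. This modulus is sharp up to the value of $A$: uniqueness holds when $A$ is small.
\end{abstract}

\maketitle

\section{Introduction}

We study uniqueness for the dual semigeostrophic equation with a source,
\begin{equation}\label{SG}
\partial_t\rho+\dv(\rho\nabla^\perp\psi)=f,\qquad \det(I+D^2\psi)=\rho,
\end{equation}
on $\T=\mathbb R^2/(2\pi\mathbb Z)^2$. We write $z=(x,y)$ and $\nabla^\perp=(-\partial_y,\partial_x)$. The function $\psi$ is periodic, the potential $\phi:=\frac12|z|^2+\psi$ is convex, and $f$ has mean zero. The density $\rho$ has mean one and satisfies
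\begin{equation}\label{pinch}
0<\lambda\le\rho\le\Lambda .
\end{equation}
A \emph{weak solution} is a weakly continuous curve of such densities for which the first equation in \eqref{SG} holds in distributions and the second in the sense of Alexandrov.

Replacing the determinant by its linearization $1+\Delta\psi$ turns \eqref{SG} into the vorticity form of the Euler equations, with $f$ the curl of the body force. Yudovich \cite{Yu} proved that solutions of the Euler equations with bounded vorticity are unique, and his theorem allows any $f\in L^1_tL^\infty_x$. Whether there is a semigeostrophic counterpart of this theorem is a basic problem of the subject; see \cite{Lo2,Fi}.

For $f=0$, global weak solutions were constructed by Benamou and Brenier \cite{BB}, and in physical variables by Ambrosio, Colombo, De Philippis and Figalli \cite{ACDF}. Loeper \cite{Lo2} proved short-time existence for Dini continuous densities and uniqueness of H\"older continuous solutions. Feldman and Tudorascu \cite{FT} proved weak--strong uniqueness under uniform convexity. Under \eqref{pinch} alone, the optimal Sobolev exponent of the velocity is now known \cite{LYYZ}. The Caffarelli--Guti\'errez theory \cite{CG} has also led to H\"older estimates for $\partial_t\psi$ \cite{Lo1,Le1,CGLWZ}. These estimates have not decided uniqueness.

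The problem is closely tied to gradient estimates for the linearized Monge-Amp\`ere equation. The difference $\chi=\psi_2-\psi_1$ of two stream functions solves
\begin{equation}\label{LMA}
\dv\big(\tfrac12(\Phi_1+\Phi_2)\nabla\chi\big)=\rho_2-\rho_1,
\end{equation}
where $\Phi_i$ is the cofactor matrix of $D^2\phi_i$, and $\nabla^\perp\chi$ is the difference of the velocities. For continuous determinants, gradient estimates were obtained in \cite{GN,LN} and gradient potential estimates by Cui \cite{Cu}. For the homogeneous equation in the plane, see \cite{WZ}. As Cui points out, the potential estimates lose a small power of the scale, because the matrices that normalize the sections of $\phi$ may grow. Yudovich's argument tolerates a logarithmic loss but not a power. We show that the growth of these matrices can actually destroy uniqueness.

Let $\osc_\rho(r):=\sup_{|z-z'|\le r}|\rho(z)-\rho(z')|$ and
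\[
[\rho]_{\log}:=\sup_{0<r\le1/2}\osc_\rho(r)\log(1/r).
\]

\begin{thm}[Non-uniqueness]\label{main}
There is a constant $A$ with the following property. For every $\varepsilon\in(0,\frac12)$ there are $T\in(0,\varepsilon)$, a source $f\in L^1(0,T;C(\T))$ and two weak solutions $\rho_1,\rho_2\in C([0,T]\times\T)$ of \eqref{SG} such that
\[
\rho_1(0)=\rho_2(0)\equiv1,\qquad \int_0^T\|f(t)\|_{L^\infty}\,\mathrm dt\le\varepsilon,
\]
\[
|\rho_i-1|\le\varepsilon,\qquad \sup_t\,[\rho_i(t)]_{\log}\le A\qquad(i=1,2),
\]
and $\rho_1(t_n)\ne\rho_2(t_n)$ along a sequence $t_n\downarrow0$.
\end{thm}

The modulus of continuity in Theorem \ref{main} cannot be improved, except for the constant.

\begin{thm}[Uniqueness]\label{unique}
There is $a=a(\lambda,\Lambda)>0$ with the following property. Let $\rho_1,\rho_2$ be weak solutions of \eqref{SG}--\eqref{pinch} with the same initial density and the same $f\in L^1_tL^\infty_x$. If
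\begin{equation}\label{small}
\limsup_{r\to0}\ \sup_t\ \osc_{\rho_1(t)}(r)\log(1/r)<a,
\end{equation}
then $\rho_1=\rho_2$.
\end{thm}

\begin{rem} Some comments on these statements are in order.
\begin{enumerate}
\item Uniqueness thus holds for the modulus $o(1/\log(1/r))$ and fails for $O(1/\log(1/r))$. The first class contains every Dini modulus. Theorem \ref{unique} assumes no continuity of $\rho_2$.
\item By Caffarelli's estimate \cite{Ca}, both velocities in Theorem \ref{main} lie in $L^\infty_tW^{1,p}_x$ for every $p<\infty$. For $t>0$, the functions $\rho_1$ and $f$ are smooth in space and $\rho_2-\rho_1\in H^2$.
\item Vishik \cite{Vi} proved non-uniqueness for the forced Euler equations with vorticity in $L^p$, $p<\infty$; see \cite{ABC} for the Navier--Stokes equations. As in those works, our source is the residual of an unstable background. Vishik's background is a self-similar vortex whose amplitude is unbounded as $t\to0$, which \eqref{pinch} forbids. Here the amplitude tends to zero as $t\to0$.
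\end{enumerate}
\end{rem}

Wang \cite{Wa} showed that a continuous determinant allows an unbounded Hessian. The proof of Theorem \ref{main} rests on the observation that such a Hessian can be switched on and off at very little cost. Using $N$ nested ellipses, we build two densities that differ by $O(N^{-3/2})$. Near the origin, one potential has Hessian close to the identity and the other has an eigenvalue larger than $N^{12}$. A small source can alternate between them $M_0N$ times, for any fixed $M_0$.

Each alternation applies a strong shear to the innermost ellipse. Combined with weak stripes in the density, the shear multiplies a certain perturbation by a fixed factor. This is a version of the echo mechanism familiar from Couette flow \cite{BM,DM}. The total gain is at least $e^{M_0N}$, whereas the losses caused by the small scales are at most $e^{CN}$, with $C$ independent of $M_0$. Infinitely many such amplifiers can therefore be run in succession in finite time.

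The source is essential to this construction, and the unforced problem is not settled here.

\begin{ques}
Does Theorem \ref{main} hold with $f\in L^\infty_{t,x}$? Does uniqueness fail under \eqref{pinch} when $f=0$?
\end{ques}

Section \ref{sec:pre} contains the elliptic estimates and the perturbation theory that we need. The amplifier is built in Section \ref{sec:amp}. Theorems \ref{main} and \ref{unique} are proved in Sections \ref{sec:non} and \ref{sec:uni}.

\section{Preliminaries}\label{sec:pre}

We write $\{u,v\}:=\nabla^\perp u\cdot\nabla v=u_xv_y-u_yv_x$. The norm of $H^s(\T)$, for the normalized measure, is $\|\cdot\|_s$, and $\|\cdot\|:=\|\cdot\|_0$. Also $e_k(z):=e^{ik\cdot z}$.

A density satisfying \eqref{pinch} determines a unique $\psi$ of mean zero. Its gradient is bounded by an absolute constant and depends continuously in $L^2$ on $\rho$, for the weak topology. If $\rho$ is smooth, then so is $\psi$. See \cite{CE,ACDF}.

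\subsection{Sections and Hessian bounds}
Let
\[
S(z_0,h):=\{z:\phi(z)<\phi(z_0)+\nabla\phi(z_0)\cdot(z-z_0)+h\}.
\]
We use the following standard facts \cite{Le2}, with constants depending only on $\lambda,\Lambda$. For $0<h\le1$,
\begin{equation}\label{sections}
B(z_0,ch)\subset S(z_0,h)\subset B(z_0,Ch^b).
\end{equation}
Moreover, there is an affine map of determinant $1/h$ which sends $z_0$ to $0$, maps $S(z_0,h)$ into $B_C$, and maps $S(z_0,h/4)$ onto a set containing $B_c$. To \emph{normalize} the section means to apply this map and divide $\phi$ by $h$.

The next lemma is essentially known; see Jian and Wang \cite{JW} for (i) and Figalli, Jhaveri and Mooney \cite{FJM} for (ii). We include the argument.

\begin{lem}\label{hess}
Let $\rho$ be a smooth density satisfying \eqref{pinch}. With constants depending only on $\lambda,\Lambda$:
\begin{enumerate}
\item[(i)] $\displaystyle\|D^2\phi\|_{L^\infty}\le C\exp\Big(C_0\int_0^1\osc_\rho(r)\,\frac{\mathrm dr}r\Big)$;
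\item[(ii)] if $\|\rho\|_{C^5}\le R$ with $R\ge2$, then $\|\psi\|_{C^6}\le R^C$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $z_0$. Let $S_j:=S(z_0,4^{-j})$, and let $\nu_j$ be the oscillation of $\rho$ on $S_j$. Let $w_j$ be the convex solution of $\det D^2w_j=\rho(z_0)$ in $S_j$ with $w_j=\phi$ on $\partial S_j$.

Normalize $S_j$. The comparison principle gives $|w_j-\phi|+|w_{j+1}-\phi|\le C\nu_j$ on $B_c$. By the estimates of Pogorelov and Calabi, $w_j$ and $w_{j+1}$ are uniformly convex with bounded second and third derivatives on $B_{c/2}$. Their difference therefore solves a uniformly elliptic linear equation with Lipschitz coefficients, and Schauder's estimate yields
\[
D^2w_{j+1}(z_0)\le(1+C\nu_j)\,D^2w_j(z_0).
\]
This inequality is affine invariant. We have $D^2w_0(z_0)\le CI$, and $D^2w_j(z_0)\to D^2\phi(z_0)$ because $\phi$ is smooth. By \eqref{sections}, $\sum_j\nu_j\le C+C\int_0^1\osc_\rho(r)\,\mathrm dr/r$. This proves (i).

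For (ii), choose $h=R^{-C}$ so that $\operatorname{diam}S(z_0,h)\le1/R$. After normalizing this section, the density is bounded in $C^5$. The interior estimates of Caffarelli \cite{Ca} and Schauder then bound the derivatives of orders two to six at the origin. By \eqref{sections}, the linear part of the normalizing map has norm at most $C/h$, and (ii) follows.
\end{proof}

\subsection{Perturbations of a prescribed path}

\begin{defi}\label{path}
A \emph{path} is a family of densities $\bar\rho(t)$ of mean one, on an interval $J$ with $|J|\le1$, which satisfies $|\bar\rho-1|\le\frac12$ and is Lipschitz in $t$ with values in every $C^k(\T)$. Its \emph{source} is $f:=\partial_t\bar\rho+\{\bar\psi,\bar\rho\}$, and its \emph{cost} is
\[
|J|+\sup_J\|\bar\rho-1\|_{L^\infty}+\int_J\|f\|_{L^\infty}\,\mathrm dt .
\]
Let $\Xi(t,s)$ be the flow of $\nabla^\perp\bar\psi$. For $R\ge2$, the path is \emph{$R$-tame} if
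\[
\|\bar\rho(t)\|_{C^5}\le R,\qquad \|D\Xi(t,s)\|_{L^\infty}\le R\qquad\text{for all }s,t\in J.
\]
\end{defi}

Every path solves \eqref{SG} with its own source. Let $L:=\bar\Phi^{ij}D_{ij}=\dv(\bar\Phi\nabla\,\cdot\,)$ be the linearized Monge-Amp\`ere operator of $\bar\phi(t)$. Then $\bar\rho+\omega$, with stream function $\bar\psi+\chi$, solves \eqref{SG} with the same source if
\begin{equation}\label{diff}
\partial_t\omega+\{\bar\psi+\chi,\omega\}+\{\chi,\bar\rho\}=0,\qquad L\chi+\det D^2\chi=\omega,
\end{equation}
and $\bar\phi+\chi$ is convex. No time derivative of the path appears in \eqref{diff}.

Let $L^{-1}g$ denote the solution of mean zero of $L\chi=g-\hat g(0)$. The linearization of \eqref{diff} is
\begin{equation}\label{lin}
\partial_t\omega+\{\bar\psi,\omega\}=\cK\omega,\qquad \cK\omega:=-\{L^{-1}\omega,\bar\rho\}.
\end{equation}
We denote its propagator on complex $L^2(\T)$ by $\cU(t,s)$, and the operator norm by $\|\cU(t,s)\|$. The propagator fixes constants. Conjugation by the unitary operators $\cT(t,s)g:=g\circ\Xi(s,t)$ turns \eqref{lin} into an equation with bounded generator. Hence $\|\cU(t,s)\|$ is continuous in $(t,s)$.

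\begin{lem}\label{tame}
There is an absolute constant $C_1$ such that the following holds for every $R$-tame path.
\begin{enumerate}
\item[(i)] $\|\cK g\|_{s+1}\le R^{C_1}\|g\|_s$ for $s=-1,0,1$.
\item[(ii)] Let $\omega_0$ be real, of mean zero, with $\|\omega_0\|_2<m\le R^{-C_1}$. Then \eqref{diff} has a solution in $C_tH^2$ with initial value $\omega_0$ and with $\bar\phi+\chi$ convex. It exists up to the first time at which $\|\omega\|=m$, or on all of $J$ if there is no such time. Up to that time $\|\omega\|_2\le R^{C_1}m$, and
\[
\partial_t\omega+\{\bar\psi,\omega\}=\cK\omega+\cN,\qquad\|\cN\|_1\le R^{C_1}m^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{hess}(ii), $\|\bar\Phi\|_{C^4}\le R^C$, and hence $\bar\Phi\ge R^{-C}I$. Energy estimates for $L\chi=g$ and its derivatives give
\[
\|L^{-1}g\|_{s+2}\le R^C\|g\|_s\qquad(s=-1,0,1,2),
\]
which implies (i).

Since $H^2$ is an algebra, the equation $\chi=L^{-1}(\omega-\det D^2\chi)$ can be solved by contraction in $H^4$ when $\|\omega\|_2\le R^{-C}$. The solution satisfies
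\[
\|\chi\|_4\le R^C\|\omega\|_2,\qquad \|\chi-L^{-1}\omega\|_4\le R^C\|\omega\|_2^2,
\]
and $\bar\phi+\chi$ is convex. It follows that $\|\cN\|_1\le R^C\|\omega\|_2^2$. On this ball of $H^2$, the map $\omega\mapsto\chi$ is Lipschitz from $L^2$ to $H^2$. The usual iteration for transport equations therefore gives a solution for as long as $\omega$ stays in the ball.

Repeated differentiation of the flow equation, with Duhamel's formula for the fundamental matrix $D\Xi$, gives $\|D\Xi(t,s)\|_{C^3}\le R^C$. Let a tilde denote composition with the flow from the initial time. Then $\partial_t\tilde\omega+\{\tilde\chi,\tilde\omega+\tilde{\bar\rho}\}=0$, and so
\[
\frac{\mathrm d}{\mathrm dt}\|\tilde\omega\|_2\le C\|\tilde\chi\|_4\|\tilde\omega\|_2+R^C\|\chi\|_3\le R^C\big(\|\omega\|_2^2+\|\omega\|_1\big).
\]
Suppose that $\|\omega\|\le m$. Since $\|\omega\|_1^2\le\|\omega\|\,\|\omega\|_2$, the quantity $Y:=\sup_t\|\omega\|_2$ satisfies $Y\le R^C(m+Y^2+\sqrt{mY})$. If $C_1$ is large, a continuity argument gives $Y\le R^{C}m$, and (ii) follows.
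\end{proof}

\section{The amplifier}\label{sec:amp}

\begin{prop}\label{amp}
There is an absolute constant $A_0\ge1$ with the following property. For every integer $M_0\ge1$ and every sufficiently large integer $N$, there is a path of cost at most $N^{-1/4}$ such that
\[
[\bar\rho(t)]_{\log}\le A_0,\qquad \|\bar\rho(t)\|_{C^5}\le e^{15N},\qquad \|D\Xi(t,s)\|_{L^\infty}\le e^N,
\]
and
\begin{equation}\label{gain}
\sup_{s\le t}\|\cU(t,s)\|\ge e^{M_0N}.
\end{equation}
\end{prop}

Throughout this section $C$ denotes an absolute constant, and $N$ is large depending on $M_0$. We set
\begin{equation}\label{par}
M:=M_0N,\quad \epsilon=\tau:=N^{-2},\quad \kappa:=100N^4,\quad \ell:=16^{-N},\quad \sigma:=e^{-N^2}.
\end{equation}
Note that $\epsilon\tau\kappa=100$.

\subsection{Two potentials with nearly the same determinant}
Let $j_0:=\lceil N^{3/4}\rceil$ and $\delta_j:=200/j$. Define
\begin{equation}\label{rec}
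K_{j_0}:=1,\qquad K_{j+1}:=K_j\exp\big(\delta_j(1-K_j^{-2})+\delta_j^2\big),\qquad K:=K_N .
\end{equation}
For $j_0\le j\le N$, put $r_j:=4^{-j}$ and
\[
Z_j:=\frac1{r_j}\Big(\frac{x}{\sqrt{K_j}},\sqrt{K_j}\,y\Big),\qquad E_j:=\{|Z_j|<1\},\qquad Q_j:=\frac{r_j^2}2|Z_j|^2 .
\]
Then $\det D^2Q_j=1$ and $E_{j+1}\Subset\frac12E_j$. The set $E_{j_0}$ is a disc, and $Q_{j_0}=\frac12|z|^2$.

Write $Z=(X,Y)$. Fix $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$, and let
\[
W:=\frac{\zeta}{24}\operatorname{Re}(X+iY)^4,\qquad q:=\frac{Y^2-X^2}2,\qquad \mathcal D_j:=\partial_Y^2+K_j^{-2}\partial_X^2 .
\]
The operator $\mathcal D_j$ is a multiple of the Euclidean Laplacian in the variable $z$: we have $\Delta_z=r_j^{-2}K_j\mathcal D_j$ in the coordinates $Z=Z_j$. On $B_{1/2}$,
\begin{equation}\label{W}
\Delta_ZW=0,\qquad \mathcal D_jW=(1-K_j^{-2})\,q .
\end{equation}
By \eqref{rec},
\[
Q_{j+1}-Q_j=r_j^2\big(\delta_j(1-K_j^{-2})q+q_j\big)(Z_j),
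\]
where $q_j$ is a quadratic form with coefficients $O(\delta_j^2)$. We define
\begin{align*}
\psi^+&:=\sum_{j=j_0}^{N-1}r_j^2\,\big(\delta_j\mathcal D_jW+\zeta q_j\big)(Z_j),\\
\psi^-&:=\sum_{j=j_0}^{N-1}\frac{r_j^2\delta_j}{K_j}\,(\Delta_ZW)(Z_j)-\frac{\epsilon\ell^2}{\kappa^2}\,\zeta(Z_N)\cos\frac{\kappa y}{\ell}.
\end{align*}
Both functions are supported in $E_{j_0}$. Let $\phi^\pm:=\frac12|z|^2+\psi^\pm$ and $\rho^\pm:=\det D^2\phi^\pm$. We shall also use the stream functions
\[
H^+:=\phi^+-\frac{|z|^2}{2K},\qquad H^-:=\psi^- .
\]

\begin{lem}\label{two}
The functions $\phi^\pm$ are uniformly convex, and:
\begin{enumerate}
\item[(i)] $N^{12}\le K\le N^{51}$, and $\phi^+=Q_N$ on $E_N$;
\item[(ii)] $|\rho^\pm-1|\le CN^{-3/4}$ and $|\rho^+-\rho^-|\le CN^{-3/2}$;
\item[(iii)] $[\rho^\pm]_{\log}\le C$ and $\|\rho^\pm\|_{C^5}\le e^{14N}$;
\item[(iv)] $|\{H^\pm,\rho^\pm\}|\le C$, and the Lie derivative of the metric $D^2\phi^+$ along $\nabla^\perp H^\pm$ has norm at most $C$ with respect to that metric.
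\end{enumerate}
\end{lem}

\begin{proof}
The numbers $u_j:=\log K_j$ satisfy $u_{j_0+1}\ge N^{-2}$ and
\[
u_{j+1}\ge u_j+\frac{100}{j}\min(u_j,1).
\]
The product of the factors $1+100/j$ over $j_0<j<N^{7/8}$ exceeds $N^{12}$. Hence $u_j\ge1$ for $j\ge N^{7/8}$, and the remaining steps give $u_N\ge12\log N$. Also $u_N\le\sum(\delta_j+\delta_j^2)\le51\log N$.

By \eqref{W}, the $j$th term of $\psi^+$ equals $Q_{j+1}-Q_j$ on $\frac12E_j$, and the $j$th term of $\psi^-$ vanishes there. This completes (i). It also shows that on $E_j\setminus E_{j+1}$, in the coordinates $Z=Z_j$,
\begin{equation}\label{local}
r_j^{-2}\phi^+=\tfrac12|Z|^2+\delta_j\mathcal D_jW+\zeta q_j,\qquad r_j^{-2}\psi^-=\delta_jK_j^{-1}\Delta_ZW .
\end{equation}
On this set $|D^2_z\psi^-|\le C\delta_j$, both potentials are uniformly convex, and
\[
\rho^+=1+\delta_j\Delta_Z\mathcal D_jW+O(\delta_j^2),\qquad
\rho^-=1+\delta_j\mathcal D_j\Delta_ZW+O(\delta_j^2).
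\]
The first order terms coincide. On $E_N$ we have $\rho^+=1$ and $|D^2_z\psi^-|\le C\epsilon$. This proves convexity and (ii).

Each of $\rho^\pm-1$ is a sum of smooth functions $g_j$, $j_0\le j\le N$, with disjoint supports, $|g_j|\le C/j$ and $|\nabla g_j|\le32^j$. For $r\le\frac12$,
\[
\osc_{g_j}(r)\le\min(C/j,\,32^jr)\le\frac{C}{\log(1/r)},
\]
as one sees by distinguishing whether or not $32^j\le r^{-1/2}$. At most two of the $g_j$ are nonzero at a given pair of points, so $[\rho^\pm]_{\log}\le C$. Each derivative costs a factor of at most $C\kappa/\ell$, which gives the $C^5$ bound.

The statements in (iv) can be checked in the coordinates $Z_j$, after dividing $\phi^+$ and $H^\pm$ by $r_j^2$. By \eqref{local}, on $E_j\setminus E_{j+1}$ the metric is then close to the identity in $C^1$, and $\rho^\pm$ is bounded in $C^1$. The functions $r_j^{-2}H^\pm$ are bounded in $C^2$; for $H^+$ this uses $K_j\le K$. So (iv) holds on these sets.

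On $E_N$ the metric is the identity, $r_N^{-2}H^+$ is bounded in $C^2$, and $r_N^{-2}H^-$ has $C^2$ norm at most $C\epsilon/K$. Moreover $\nabla\rho^+=0$ there, and $|\nabla_z\psi^-||\nabla_z\rho^-|\le C\epsilon^2$. Outside $E_{j_0}$ the densities are constant and $H^\pm$ generate Euclidean isometries.
\end{proof}

\subsection{The path}
A \emph{jump} between two densities with $C^5$ norm at most $e^{15N}$ is their linear interpolation over a time interval of length $\sigma$. By Lemma \ref{hess}(ii), $\|\bar\psi\|_{C^6}\le e^{CN}$ during a jump. Hence its flow is $C^1$-close to the identity. The norm of its source in $L^1_tL^\infty_x$ is at most the uniform distance between the two densities, plus $\sigma e^{CN}$.

Let $\rho^\pm_\vartheta$, $\psi^\pm_\vartheta$ be obtained by rotating $\rho^\pm$, $\psi^\pm$ counterclockwise through the angle $\vartheta$. We regard them as functions on $\T$. Starting from $\vartheta=0$, the path performs the following cycle $M$ times:
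\begin{enumerate}
\item[(a)] stay at $\rho^-_\vartheta$ for time $\tau$;
\item[(b)] jump to $\rho^+_\vartheta$;
\item[(c)] follow $\rho^+_{\vartheta(t)}$, with $\dot\vartheta=K^{-1}-1$, for time $\kappa/(K-K^{-1})\le\tau$;
\item[(d)] jump to $\rho^-_\vartheta$.
\end{enumerate}
The angle changes only in phase (c). In coordinates rotating with $\vartheta(t)$, the operator $\partial_t+\{\bar\psi,\cdot\}$ becomes $\partial_t+\{H^-,\cdot\}$ in phase (a) and $\partial_t+\{H^+,\cdot\}$ in phase (c).

By Lemma \ref{two}(iv), the source is bounded in these two phases. By Lemma \ref{two}(ii), the cost is therefore at most
\[
CN^{-3/4}+CM\big(\tau+N^{-3/2}+\sigma e^{CN}\big)\le N^{-1/4}.
\]
The bounds on $[\bar\rho]_{\log}$ and $\|\bar\rho\|_{C^5}$ follow from Lemma \ref{two}(iii).

Measure a vector transported by the flow in the metric $I+D^2\psi^+_{\vartheta(t)}$. The logarithm of its length changes at rate at most $C$ in phases (a) and (c), by Lemma \ref{two}(iv), and at rate at most $e^{CN}$ during jumps. The total change is bounded. The eigenvalues of the metric lie between $1/(CK)$ and $CK$, so $|D\Xi|\le CK\le e^N$.

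It remains to prove \eqref{gain}.

\subsection{A model problem}
Use the rotating coordinates, and take $\ell$ as the unit of length. The disc of radius $2^N$ then lies in $\frac12E_N$. In this disc \eqref{lin} reads as follows, with $\chi=L^{-1}\omega$ for $\omega$ of mean zero:
\begin{equation}\label{model}
\begin{aligned}
&\text{(a)}&\partial_t\omega&=\epsilon\sin(\kappa y)\big(\kappa^{-1}\omega_x+\kappa\chi_x\big),&
(1+\epsilon\cos\kappa y)\chi_{xx}+\chi_{yy}&=\omega,\\
&\text{(c)}&\partial_t\omega&=(K-K^{-1})\,y\,\omega_x,&
K\chi_{xx}+K^{-1}\chi_{yy}&=\omega .
\end{aligned}
\end{equation}
Phase (c) replaces $\omega(x,y)$ by $\omega(x+\kappa y,y)$. The \emph{model problem} is \eqref{model} on all of $\mathbb R^2$, with $\omega$ kept constant during jumps. We call a quantity \emph{negligible} if it is $O(e^{-BN})$ for every $B$, as $N\to\infty$ with $M_0$ fixed.

\begin{lem}\label{packet}
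The model problem has a complex solution $(\omega^*,\chi^*)$ such that:
\begin{enumerate}
\item[(i)] $\|\omega^*\|_{L^2}=1$ initially, and $\|\omega^*\|_{L^2}\ge46^M$ at the final time;
\item[(ii)] $\|\omega^*\|_{H^1}\le C^M$ at all times;
\item[(iii)] the $L^2$ norms of $\omega^*,\chi^*,\nabla\chi^*$ on $\{|z|\ge2^{N-1}\}$ are negligible, uniformly over phases (a) and (c).
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1. Plane waves.} Let $p\in\mathbb C^2$ with $|p-(1,0)|<N^{-6}$. For $0\le n\le M$ set
\[
\eta_n:=p_2+n\kappa(p_1-1)=O(M_0/N).
\]
In the phase (a) that follows $n$ complete cycles, we look for a solution
\[
\omega_p=e^{i(p_1x+\eta_ny)}v(t,y),\qquad \chi_p=-e^{i(p_1x+\eta_ny)}Gv,
\]
where $v$ has period $2\pi/\kappa$ and
\[
G:=\big(p_1^2(1+\epsilon\cos\kappa y)-(\partial_y+i\eta_n)^2\big)^{-1}.
\]
Let $\Pi v$ be the mean of $v$ over a period, and $|v|_*$ its root mean square. The equation in phase (a) becomes
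\begin{equation}\label{ode}
\partial_tv=ip_1\epsilon\kappa\sin(\kappa y)\,(\kappa^{-2}-G)v .
\end{equation}
Phase (c) replaces $\eta_n$ by $\eta_{n+1}$ and $v$ by $e^{i\kappa y}v$.

For $p=(1,0)$, the function $w=Gv$ satisfies $|w|_*+|w'|_*+|w''|_*\le C|v|_*$. Poincar\'e's inequality gives $|w-\Pi w|_*\le C\kappa^{-2}|v|_*$. Averaging the equation for $w$ then gives $|\Pi w-\Pi v|\le C\kappa^{-2}|v|_*$. By a Neumann series, for all $p$ under consideration $G$ is holomorphic in $p$ and uniformly bounded from $L^2$ to $H^2$, and $G=\Pi+o(1)$ on $L^2$.

The operator $\sin(\kappa y)\Pi$ has square zero, and $\epsilon\tau\kappa=100$. So the solution operator of \eqref{ode} over time $\tau$ is $I-100i\sin(\kappa y)\Pi+o(1)$. One full cycle therefore maps $v$ to
\begin{equation}\label{cycle}
v^{\rm new}=50(1-e^{2i\kappa y})\,\Pi v+\mathcal Ev,\qquad |\mathcal Ev|_*\le2|v|_* .
\end{equation}
If $|v|_*\le2|\Pi v|$, then $|\Pi v^{\rm new}|\ge46|\Pi v|$ and $|v^{\rm new}|_*\le75|\Pi v|$. In particular $v^{\rm new}$ satisfies the same condition as $v$.

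We start from $v=1$. Then $|v|_*\ge46^M$ at the final time, and $|v|_*\le C^M$ throughout. Differentiating \eqref{ode} in $y$ shows that one cycle increases $|\partial_yv|_*$ to at most $2|\partial_yv|_*+N^C|v|_*$. Hence also $|\partial_yv|_*\le C^M$.

\emph{Step 2. A wave packet.} Let $\gamma(p)$, $p\in\mathbb R^2$, be a constant multiple of $\zeta\big(2N^6(p-(1,0))\big)$, and set
\[
(\omega^*,\chi^*):=\int_{\mathbb R^2}\gamma(p)\,(\omega_p,\chi_p)\,\mathrm dp .
\]
Choose the constant so that $\|\omega^*\|_{L^2}=1$ initially. The map $p\mapsto(p_1,\eta_n)$ preserves area, and different Fourier modes of $v$ give contributions with disjoint frequency supports. Plancherel's theorem now gives (i) and (ii). Within phase (c), the shear changes the $H^1$ norm by a factor of at most $C\kappa$.

\emph{Step 3. Localization.} Let $s(t)\in[0,M\kappa]$ be the shear accumulated up to time $t$. Each of $\omega_p,\chi_p,\nabla\chi_p$ has the form
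\[
e^{ip\cdot(x+s(t)y,\;y)}\,b(t,y;p),
\]
where $b$ has period $2\pi/\kappa$ in $y$, is holomorphic in $p$, and satisfies $|b|_*\le C^M$. In phase (a) this follows from Step 1. In phase (c), each Fourier mode of $\omega_p$ has a frequency $(p_1,\xi)$ with $|\operatorname{Im}\xi|\le1$, and we use
\[
|Kp_1^2+K^{-1}\xi^2|\ge\tfrac12K+K^{-1}(\operatorname{Re}\xi)^2 .
\]
By Cauchy's estimates, each derivative of $\gamma b$ in $p$ costs a factor of order $N^6$. Also $|(x+sy,y)|\ge|z|/(1+s)$. Integrating by parts $k\ge2$ times in $p$, we bound the norms in (iii) by $C_kN^{Ck}C^{M}2^{-(k-1)N}$. Since $k$ is arbitrary, they are negligible.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{amp}]
Let $\zeta_N(z):=\zeta(2^{-N}z)$ and $\omega^{\rm a}:=\zeta_N\omega^*$, regarded as a function on the torus. Returning to the original unit of length multiplies norms by fixed powers of $\ell$, which does not affect negligibility.

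In phases (a) and (c), the true coefficients agree with those of the model on the support of $\zeta_N$. By Lemma \ref{packet}(iii), $L(\zeta_N\chi^*)-\omega^{\rm a}$ is negligible in $L^2$. By Lemma \ref{tame}(i), so is $\cK\omega^{\rm a}+\zeta_N\{\chi^*,\bar\rho\}$. The term in which the transport operator falls on $\zeta_N$ is negligible as well. Thus the residual
\[
F:=\partial_t\omega^{\rm a}+\{\bar\psi,\omega^{\rm a}\}-\cK\omega^{\rm a}
\]
is negligible in $L^2$ in these phases. During jumps $\|F\|\le e^{CN}C^M$, and the jumps have total length $2Me^{-N^2}$. Hence $\int\|F\|\,\mathrm dt$ is negligible.

If \eqref{gain} failed, Duhamel's formula would show that $\|\omega^{\rm a}\|$ grows by a factor of at most $2e^M$. By Lemma \ref{packet}, it grows by a factor of at least $\frac12\,46^M$. This contradiction proves \eqref{gain}.
\end{proof}

\section{Non-uniqueness}\label{sec:non}

Fix $\beta:=10^{-3}$. Let $\cS(d)$ be the set of real functions $\omega$ of mean zero on $\T$ with
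\[
\|\omega\|\ge d,\qquad\|\omega\|_2\le d^{1-\beta}.
\]
We show that every element of $\cS(d)$ can be amplified by a power of $1/d$. To feed it into the amplifier we use the interaction of two Fourier modes, as in the controllability theory of Agrachev and Sarychev \cite{AS}.

\begin{prop}\label{stage}
Let $d>0$ be sufficiently small and $T_d:=(\log1/d)^{-1/5}$. For every $\omega_0\in\cS(d)$ there is a path on $[0,T_d]$ such that:
\begin{enumerate}
\item[(i)] it starts and ends at $\bar\rho\equiv1$, has cost at most $2T_d$, and satisfies $[\bar\rho(t)]_{\log}\le A_0$;
\item[(ii)] the solution of \eqref{diff} with initial value $\omega_0$ exists on $[0,T_d]$, satisfies $\|\omega\|_2\le d^{1/2}$, and has $\omega(T_d)\in\cS(d^{4/5})$;
\item[(iii)] its Lipschitz norm as a curve in $C^k(\T)$ is bounded in terms of $k$ and $d$ only.
\end{enumerate}
\end{prop}

\begin{proof}
Set
\[
P:=d^{-\beta},\qquad\Gamma:=d^{-1/4},\qquad d':=d^{4/5},\qquad N:=\lfloor c_0\log(1/d)\rfloor,\qquad R:=e^{15N}.
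\]
Here $c_0$ is an absolute constant, so small that $R^{C_1+1}\le P^{1/2}$. Apply Proposition \ref{amp} with $M_0:=\lceil1/c_0\rceil$, so that $e^{M_0N}\ge\Gamma$.

Restrict the resulting path to a shortest interval $[t_1,t_2]$ with $\|\cU(t_2,t_1)\|\ge\Gamma$, and call this restriction the amplifier. By continuity, $\cU:=\cU(t_2,t_1)$ has norm exactly $\Gamma$, and the propagator over any subinterval has norm at most $\Gamma$.

\emph{Step 1. The amplifier magnifies a Fourier mode.} We have
\[
\cU=\cT(t_2,t_1)+\int_{t_1}^{t_2}\cU(t_2,s)\,\cK(s)\,\cT(s,t_1)\,\mathrm ds .
\]
The operators $\cT$ have norm at most $R$ on $H^{-1}$. If $g$ has only frequencies $|k|>P$, Lemma \ref{tame}(i) therefore gives
\[
\|\cU g\|\le(1+\Gamma P^{-1/2})\|g\|\le\tfrac14\Gamma\|g\| .
\]
So $\cU$ has norm at least $\Gamma/2$ on the span of the modes $0<|k|\le P$. There are at most $CP^2$ of these, and one of them satisfies
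\begin{equation}\label{mode}
\|\cU e_{k_*}\|\ge c\,\Gamma/P,\qquad0<|k_*|\le P .
\end{equation}
Similarly, the part of $\omega_0$ with frequencies above $P$ has norm at most $P^{-2}\|\omega_0\|_2\le d/P$. Hence there is $k$ with
\begin{equation}\label{seed}
|\hat\omega_0(k)|\ge c\,d/P,\qquad0<|k|\le P .
\end{equation}

Rotating the amplifier through a multiple of $\pi/2$ rotates $k_*$ in the same way. One of $k_*,k_*^\perp$ is not parallel to $k$, and the numbers $|k_*-k|$ and $|k_*+k|$ cannot both equal $|k|$. We may therefore assume that $l:=k_*-k$ is not parallel to $k$ and that $|l|\ne|k|$. As these are integer vectors,
\begin{equation}\label{triad}
\alpha:=(l_1k_2-l_2k_1)\big(1-|l|^2/|k|^2\big)\qquad\text{satisfies}\qquad|\alpha|\ge P^{-2}.
\end{equation}

\emph{Step 2. Exciting this mode.} Let $\mu:=P^{-12}$ and $h:=\cos(l\cdot z+\theta)$. The stream function $\mu h$ has density exactly $1+\mu\Delta h$. Our path begins as follows. It jumps from $1$ to $1+\mu\Delta h$ and stays there for time $\mu$. It then jumps to the initial density of the amplifier translated by $z_0$, and follows the translated amplifier. The parameters $\theta$ and $z_0$ will be chosen below.

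The first jump and the stationary part are tame with an absolute constant. We apply Lemma \ref{tame} to them with $m=2Pd$. In this short time $\|\omega\|$ stays below $m$, so $\|\omega\|_2\le CPd$ and $\|\cN\|_1\le CP^2d^2$. A jump changes $\omega$ by less than $d^2$ in $H^1$, since $\sigma$ is smaller than any power of $d$. On the stationary part, the coefficients of $L$ differ from those of $\Delta$ by $O(\mu P^2)$, and $\|\partial_t\omega\|_1\le C\mu P^5d$. Put
\[
\mathcal B\omega:=-\{h,\omega\}-\{\Delta^{-1}\omega,\Delta h\}.
\]
Then on the stationary part
\[
\|\partial_t\omega-\mu\mathcal B\omega_0\|\le C\mu P^3\big(\|\omega-\omega_0\|_1+\mu P^2\|\omega\|\big)+CP^2d^2\le C\mu^2P^6d .
\]
Consequently the value $\omega_1$ of the solution at the start of the amplifier satisfies
\begin{equation}\label{conv}
\|\omega_1-\omega_0-\mu^2\mathcal B\omega_0\|\le C\mu^3P^6d=C\mu^2P^{-6}d .
\end{equation}

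Let $\cU_{z_0}$ be the propagator of the translated amplifier, so that $\|\cU_{z_0}g\|=\|\cU[g(\cdot+z_0)]\|$. Consider the $L^2$-valued function
\[
(\theta,z_0)\longmapsto\cU\big[(\omega_0+\mu^2\mathcal B\omega_0)(\cdot+z_0)\big].
\]
Since $-\{e_l,e_k\}-\{\Delta^{-1}e_k,\Delta e_l\}=\alpha e_{k_*}$, its Fourier coefficient at $e^{i\theta}e^{ik_*\cdot z_0}$ is
\[
\tfrac12\mu^2\alpha\,\hat\omega_0(k)\,\cU e_{k_*}.
\]
By \eqref{mode}--\eqref{triad}, this coefficient has norm at least $c\mu^2P^{-4}d\,\Gamma$. We choose $(\theta,z_0)$ at which the function itself is at least this large. Together with \eqref{conv}, this gives
\begin{equation}\label{big}
\|\cU_{z_0}\omega_1\|\ge c\mu^2P^{-4}d\,\Gamma=c\,d^{3/4+28\beta}\ge4d' .
\end{equation}

\emph{Step 3. The nonlinear solution.} The path built so far is $R$-tame. Apply Lemma \ref{tame}(ii) with $m=3d'$. Suppose that $\|\omega\|<2d'$ throughout. By Duhamel's formula, the final value of $\omega$ differs from $\cU_{z_0}\omega_1$ by at most
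\[
9\,\Gamma R^{C_1}(d')^2\le d .
\]
This contradicts \eqref{big}.

We therefore stop the amplifier at the first time when $\|\omega\|=2d'$. We then jump to $\bar\rho\equiv1$ and stay there until time $T_d$. The completed path is still $R$-tame. The last jump changes $\|\omega\|$ by less than $d^2$, and $\|\omega\|$ is conserved while $\bar\rho\equiv1$. So $\|\omega\|<m$ throughout and $\|\omega(T_d)\|\ge d'$. By Lemma \ref{tame}(ii),
\[
\|\omega\|_2\le3R^{C_1}d'\le P^{1/2}d'\le(d')^{1-\beta}\le d^{1/2}.
\]
This proves (ii).

The cost is at most $T_d+CN^{-1/4}+C\mu P^2\le2T_d$. The bound on $[\,\cdot\,]_{\log}$ holds for $1+\mu\Delta h$ and for the amplifier, and linear interpolation preserves it. This proves (i). Finally, the amplifier, the length $\sigma$ of the jumps and the bound $|l|\le2P$ depend only on $d$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
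Let $d_0$ be small, and put
\[
d_n:=d_0^{(5/4)^n},\qquad t_n:=\sum_{j>n}T_{d_j},\qquad T:=t_0 .
\]
The series is geometric, so $t_n\downarrow0$. Moreover $T\to0$ as $d_0\to0$.

Fix $n$, and start at time $t_n$ with $\bar\rho\equiv1$ and $\omega=2d_n\cos x\in\cS(d_n)$. Apply Proposition \ref{stage} with $d=d_j$ on $[t_j,t_{j-1}]$, for $j=n,n-1,\dots,1$. We obtain a path $\bar\rho^{(n)}$ on $[t_n,T]$ with source $f^{(n)}$, and a solution $\omega^{(n)}$ of \eqref{diff}. On $[t_j,t_{j-1}]$ they satisfy
\begin{equation}\label{bounds}
\begin{gathered}
\sup_t\|\bar\rho^{(n)}-1\|_{L^\infty}+\int\|f^{(n)}\|_{L^\infty}\,\mathrm dt\le2T_{d_j},\qquad[\bar\rho^{(n)}]_{\log}\le A_0,\\
\|\omega^{(n)}\|_2\le d_j^{1/2},\qquad\|\omega^{(n)}(t_j)\|\ge d_j .
\end{gathered}
\end{equation}

On each fixed interval $[t_j,T]$, the $\bar\rho^{(n)}$ are uniformly Lipschitz with values in every $C^k$. The $\omega^{(n)}$ are bounded in $H^2$ and uniformly Lipschitz with values in $H^1$. Along a diagonal subsequence, on each such interval, $\bar\rho^{(n)}\to\bar\rho$ and $\omega^{(n)}\to\omega$ uniformly, and $f^{(n)}\to f$ weakly. The limit $f$ is bounded in every $C^k(\T)$ on each such interval, and the limits satisfy \eqref{bounds}.

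The velocities converge in $L^2$. Hence $\rho_1:=\bar\rho$ and $\rho_2:=\bar\rho+\omega$ solve \eqref{SG} on $(0,T]$ with the same source $f$. By \eqref{bounds}, $\int_0^T\|f\|_{L^\infty}\,\mathrm dt\le2T$, and both densities tend uniformly to $1$ as $t\to0$. So they are weak solutions on $[0,T]$ with initial density $1$. They differ at every $t_j$, $j\ge1$.

Since $H^2\subset C^{1/2}$, we have $\|\omega\|_{L^\infty}+[\omega]_{\log}\le Cd_0^{1/2}$. The theorem follows with $A:=A_0+1$, once $d_0$ is small enough.
\end{proof}

\section{Uniqueness below the threshold}\label{sec:uni}

The proof combines Yudovich's energy argument with Lemma \ref{hess}(i). That a small multiple of $1/\log(1/r)$ leads to a log-Lipschitz velocity goes back to \cite{JW}.

\begin{proof}[Proof of Theorem \ref{unique}]
Let $a:=1/C_0$, with $C_0$ from Lemma \ref{hess}. For small $h>0$, let $\rho_h$ be the spatial mollification of $\rho_1$ at scale $h$, and let $\psi_h,\phi_h,\Phi_h$ correspond to $\rho_h$. Below, $C$ is independent of $h$ and $t$. We have
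\[
\|\rho_1-\rho_h\|_{-1}\le Ch,\qquad\osc_{\rho_h}(r)\le\min\big(\osc_{\rho_1}(r),\,Cr/h\big).
\]
By \eqref{small}, $\int_0^1\osc_{\rho_h}(r)\,\mathrm dr/r\le C+a\log\log(1/h)$. Lemma \ref{hess}(i) and $\det D^2\phi_h\ge\lambda$ then give
\begin{equation}\label{logbound}
|D^2\phi_h|\le C\log(1/h),\qquad\Phi_h\ge\frac{I}{C\log(1/h)} .
\end{equation}

Let $\omega:=\rho_2-\rho_1$, $v:=\Delta^{-1}\omega$ and $E(t):=\|\nabla v(t)\|$. Write $U_i:=\nabla^\perp\psi_i$ and $U_h:=\nabla^\perp\psi_h$. Test \eqref{LMA}, for the pair $\rho_i,\rho_h$, with $\psi_i-\psi_h$. Using $\Phi_i\ge0$ and \eqref{logbound}, we obtain
\begin{equation}\label{vel}
\|U_i-U_h\|\le C\log(1/h)\,\|\rho_i-\rho_h\|_{-1}\le C\log(1/h)\,(E+h),\qquad i=1,2.
\end{equation}
The first inequality is proved in this way for smooth $\rho_i$, and the general case follows by approximation.

The source cancels in the equation for $\omega$:
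\[
\partial_t\omega+\dv\big(U_h\omega+(U_2-U_h)\rho_2-(U_1-U_h)\rho_1\big)=0 .
\]
In particular, $\omega$ is Lipschitz in time with values in $H^{-1}$. Since $\dv U_h=0$, integration by parts gives
\[
\Big|\int(U_h\cdot\nabla v)\,\Delta v\Big|\le C\|DU_h\|_{L^\infty}E^2 .
\]
Testing the equation with $v$ and using \eqref{logbound} and \eqref{vel}, we find
\[
\frac{\mathrm d}{\mathrm dt}E^2\le C\log(1/h)\,(E^2+h^2).
\]
As $E(0)=0$, it follows that $E(t)^2\le h^{2-Ct}$. Letting $h\to0$ shows that $E=0$ on $[0,1/C]$. Repeating the argument on successive intervals completes the proof.
\end{proof}

\begin{thebibliography}{CGLWZ}

\bibitem[AS]{AS} A. Agrachev and A. Sarychev, \emph{Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing}, Comm. Math. Phys. \textbf{265} (2006), 673--697.

\bibitem[ABC]{ABC} D. Albritton, E. Bru\'e and M. Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier--Stokes equations}, Ann. of Math. \textbf{196} (2022), 415--455.

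\bibitem[ACDF]{ACDF} L. Ambrosio, M. Colombo, G. De Philippis and A. Figalli, \emph{Existence of Eulerian solutions to the semigeostrophic equations in physical space: the 2-dimensional periodic case}, Comm. Partial Differential Equations \textbf{37} (2012), 2209--2227.

\bibitem[BM]{BM} J. Bedrossian and N. Masmoudi, \emph{Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations}, Publ. Math. IH\'ES \textbf{122} (2015), 195--300.

\bibitem[BB]{BB} J.-D. Benamou and Y. Brenier, \emph{Weak existence for the semigeostrophic equations formulated as a coupled Monge-Amp\`ere/transport problem}, SIAM J. Appl. Math. \textbf{58} (1998), 1450--1461.

\bibitem[Ca]{Ca} L. A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation}, Ann. of Math. \textbf{131} (1990), 135--150.

\bibitem[CG]{CG} L. A. Caffarelli and C. E. Guti\'errez, \emph{Properties of the solutions of the linearized Monge-Amp\`ere equation}, Amer. J. Math. \textbf{119} (1997), 423--465.

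\bibitem[CE]{CE} D. Cordero-Erausquin, \emph{Sur le transport de mesures p\'eriodiques}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 199--202.

\bibitem[Cu]{Cu} G. Cui, \emph{Gradient potential estimates for linearized Monge-Amp\`ere equations}, arXiv:2606.28910.

\bibitem[CGLWZ]{CGLWZ} G. Cui, C. Gu, N. Q. Le, L. Wang and B. Zhou, \emph{Global H\"older estimates for linearized Monge-Amp\`ere equations in divergence form with applications to dual semigeostrophic equations and periodic homogenization}, arXiv:2610.02071.

\bibitem[DM]{DM} Y. Deng and N. Masmoudi, \emph{Long-time instability of the Couette flow in low Gevrey spaces}, Comm. Pure Appl. Math. \textbf{76} (2023), 2804--2887.

\bibitem[FT]{FT} M. Feldman and A. Tudorascu, \emph{The semi-geostrophic system: weak-strong uniqueness under uniform convexity}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No. 158.

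\bibitem[Fi]{Fi} A. Figalli, \emph{Global existence for the semigeostrophic equations via Sobolev estimates for Monge-Amp\`ere}, in: Partial Differential Equations and Geometric Measure Theory, Lecture Notes in Math. 2211, Springer, 2018.

\bibitem[FJM]{FJM} A. Figalli, Y. Jhaveri and C. Mooney, \emph{Nonlinear bounds in H\"older spaces for the Monge-Amp\`ere equation}, J. Funct. Anal. \textbf{270} (2016), 3808--3827.

\bibitem[GN]{GN} C. E. Guti\'errez and T. Nguyen, \emph{Interior gradient estimates for solutions to the linearized Monge-Amp\`ere equation}, Adv. Math. \textbf{228} (2011), 2034--2070.

\bibitem[JW]{JW} H.-Y. Jian and X.-J. Wang, \emph{Continuity estimates for the Monge-Amp\`ere equation}, SIAM J. Math. Anal. \textbf{39} (2007), 608--626.

\bibitem[Le1]{Le1} N. Q. Le, \emph{H\"older regularity of the 2D dual semigeostrophic equations via analysis of linearized Monge-Amp\`ere equations}, Comm. Math. Phys. \textbf{360} (2018), 271--305.

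\bibitem[Le2]{Le2} N. Q. Le, \emph{Analysis of Monge-Amp\`ere Equations}, Grad. Stud. Math. 240, Amer. Math. Soc., 2024.

\bibitem[LN]{LN} N. Q. Le and T. Nguyen, \emph{Global $W^{1,p}$ estimates for solutions to the linearized Monge-Amp\`ere equations}, J. Geom. Anal. \textbf{27} (2017), 1751--1788.

\bibitem[Lo1]{Lo1} G. Loeper, \emph{On the regularity of the polar factorization for time dependent maps}, Calc. Var. Partial Differential Equations \textbf{22} (2005), 343--374.

\bibitem[Lo2]{Lo2} G. Loeper, \emph{A fully nonlinear version of the incompressible Euler equations: the semigeostrophic system}, SIAM J. Math. Anal. \textbf{38} (2006), 795--823.

\bibitem[LYYZ]{LYYZ} X. Lu, J. Yan, B. Yu and Y. Zhou, \emph{Sharp Hessian integrability for the planar Monge-Amp\`ere equation}, arXiv:2610.21956.

\bibitem[Vi]{Vi} M. Vishik, \emph{Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, Parts I and II}, arXiv:1805.09426 and arXiv:1805.09440.

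\bibitem[WZ]{WZ} L. Wang and B. Zhou, \emph{Interior $C^{1,\alpha}$ estimates for the linearized Monge-Amp\`ere equation in two dimensions}, arXiv:2608.22180.

\bibitem[Wa]{Wa} X.-J. Wang, \emph{Some counterexamples to the regularity of Monge-Amp\`ere equations}, Proc. Amer. Math. Soc. \textbf{123} (1995), 841--845.

\bibitem[Yu]{Yu} V. I. Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys. \textbf{3} (1963), 1407--1456.

\end{thebibliography}

\end{document}
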